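\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fsl{{\mathfrak{sl}}}
\def\fsp{{\mathfrak{sp}}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Density of colored Jones representations]
{Density of colored Jones representations at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The action of the pure braid group on the $\SU(2)$ conformal blocks of level $k$ is studied for strands of arbitrary spins. The closure of the image is shown to contain the product of the special unitary groups of all charge sectors, for any number of strands, in two cases: when $k+2\ge5$ is prime and the spins are arbitrary, and when $k+2>6L(L+1)$, where $L/2$ is the largest spin. This extends the density theorem of Freedman, Larsen and Wang from spin $1/2$ to every spin, leaving out finitely many levels for each spin. In particular, these anyons are universal for quantum computation by braiding alone. The proof uses the polyhedron that indexes the Hahn polynomials for the hypergeometric distribution. At prime level the twists reduce, modulo a prime above $k+2$, to the corresponding Hahn operators.
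\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

Most of what is known about the image of a braid group under an $\SU(2)$ quantum representation at a root of unity concerns strands of spin $1/2$. In this paper we consider strands of arbitrary, and possibly different, spins.

To be precise, fix a level $k\ge3$ and put
$$
 r=k+2,\qquad q=e^{\pi i/r},\qquad \zeta=q^2,\qquad [m]=\frac{q^m-q^{-m}}{q-q^{-1}} .
$$
Give the $n$ strands colors $\ell_1,\dots,\ell_n\in\{1,\dots,k-1\}$, the color being twice the spin. For each total charge $c\in\{0,\dots,k\}$, the pure braid group $P_n$ has a unitary representation $\rho_c$ on a space $V_c$ of conformal blocks. These representations compute the colored Jones polynomial at $\zeta$, and they describe the braiding of $\SU(2)_k$ anyons. The density problem asks whether the image of $\rho_c$ is dense in $\PU(V_c)$, and whether different charges can be controlled independently.

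For spin $1/2$ the problem was solved by Freedman, Larsen and Wang \cite{FLW}; see also \cite{AA,Ku}. Their proof rests on the fact that a braid generator has two eigenvalues. Larsen, Rowell and Wang \cite{LRW} treated generators with three eigenvalues, which covers strands of spin $1$. The number of eigenvalues grows with the spin, so this approach does not extend readily. For arbitrary colors, Kuperberg and Wang \cite{KW} proved irreducibility when $r$ is prime, and Zariski density when $q$ is transcendental. At prime $r$, density for closed surfaces of genus at least two is due to Larsen and Wang \cite{LW}. It was recently extended by Detcherry, Godfard and Santharoubane \cite{DGS} to surfaces of positive genus with colored boundary. As far as we know, the problem for braid groups at roots of unity has remained open for general colors, even at prime $r$.

We answer both questions affirmatively for all colors when $r$ is prime, and for all but finitely many levels when the colors are bounded. In both cases the number of strands and the total charge are unrestricted. The statement is Theorem~\ref{main}. It does not cover the composite values of $r$ below an explicit quadratic bound in the colors. Density does fail for some of those values.

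Our starting point is the work of Iliev and Xu \cite{IX} on Hahn polynomials with negative integer parameters. They show that these polynomials are indexed by the lattice points of a polyhedron, and that they diagonalize a Gaudin subalgebra in a representation of the Kohno--Drinfeld Lie algebra by difference operators $\cL_{i,j}$. A basis of $V_c$ is indexed by a slice of the same polyhedron, cut by additional inequalities that depend on $k$. The twists act on this basis by powers of $\zeta$, whose exponents are the eigenvalues of the Gaudin operators.

The twists have finite order, so they do not by themselves provide elements of the Lie algebra of the closure. When $r=p$ is prime, however, the level inequalities are exactly what is needed to make the recurrence coefficients units at $p$. For three strands the twists are then congruent to the identity modulo $\zeta-1$, and their first order terms are the Hahn operators in characteristic $p$. These generate a special linear Lie algebra, and density follows. When $r$ is large, the logarithms of the twists play the same role. The passage from three strands to $n$ strands uses the convexity of the polyhedron.

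Several ingredients have precedents. The relation between braid representations and the Kohno--Drinfeld Lie algebra goes back to Kohno \cite{Ko}, and Marin \cite{Ma} used it to compute Zariski closures for generic $q$. Expansions of quantum representations at the prime $\zeta-1$ were developed by Gilmer and Masbaum \cite{GM}. Irreducibility arguments based on commuting twists go back to Roberts \cite{Ro}. Induction on the number of strands, combined with Goursat's lemma, is used in \cite{AA,FLW,Ku}.

The paper has four more sections. Section~\ref{se2} introduces the representations and their index sets and states the main theorem. Section~\ref{se3} studies the twists and their Lie algebra. The theorem is proved for three strands in Section~\ref{se4}, and in general in Section~\ref{se5}.

\section{Braid group representations on polyhedra}\label{se2}

The main theorem is stated in the first subsection. The second subsection relates the representations to Hahn polynomials, and the third collects the properties of the index set that we need. An application is given in the fourth subsection.

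\subsection{The representations and the main theorem}\label{ss2.1}

A \emph{label} is an element of $\{0,\dots,k\}$. For labels $x,y$, let
\begin{equation}\label{eq:I}
 I(x,y)=\{z\equiv x+y \ (\mathrm{mod}\ 2):\ |x-y|\le z\le k-|k-x-y|\}.
\end{equation}
The relation $z\in I(x,y)$ is symmetric in $x,y,z$, and $I(x,y)$ has $\min(x,y,k-x,k-y)+1$ elements. Two labels are \emph{adjacent} if they differ by $2$. An \emph{interval} is an arithmetic progression with difference $2$. We set
$$
 t_a=\frac{a(a+2)}{4},\qquad \theta_a=e^{2\pi i t_a/r}.
$$

The space $V_c=V(\ell_1,\dots,\ell_n;c)$ has an orthonormal basis indexed by the sequences of labels $(a_1,\dots,a_n)$ such that
\begin{equation}\label{eq:paths}
 a_1=c,\qquad a_n=\ell_n,\qquad a_j\in I(\ell_j,a_{j+1}),\quad 1\le j<n .
\end{equation}
We refer to \cite{KL,Tu} for the construction of the unitary representation $\rho_c$ of $P_n$ on $V_c$. Let $A_{i,j}$ be the standard generators of $P_n$. We use the following standard properties.

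\begin{enumerate}[\rm (P1)]
\item For $i\le j$ there is an orthogonal decomposition
$$
 V_c=\bigoplus_a V(\ell_i,\dots,\ell_j;a)\otimes V(\ell_1,\dots,\ell_{i-1},a,\ell_{j+1},\dots,\ell_n;c),
$$
and these decompositions are compatible for nested sets of strands. Pure braids on the strands $i,\dots,j$ act on the first factor. Their full twist acts on the summand $a$ by the scalar $\theta_a/(\theta_{\ell_i}\cdots\theta_{\ell_j})$.
\item Permuting the colors gives equivalent representations, up to conjugation of $P_n$ by a braid that induces the permutation.
\item Replacing one color $\ell_i$ by $k-\ell_i$ interchanges the charges $c$ and $k-c$, and multiplies the representations by a character of $P_n$.
\end{enumerate}

\begin{thm}\label{main}
Let $k\ge3$, $n\ge1$ and $\ell_1,\dots,\ell_n\in\{1,\dots,k-1\}$. Assume one of the following:
\begin{enumerate}[\quad\rm (I)]
\item $r=k+2$ is prime;
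\item $r>6L(L+1)$, where $\min(\ell_i,k-\ell_i)\le L$ for all $i$.
\end{enumerate}
Then the image of the commutator subgroup $[P_n,P_n]$ under $\bigoplus_c\rho_c$ is dense in
$$
 \prod_{c:\,V_c\ne0}\SU(V_c).
$$
In particular, every $\rho_c$ has dense image in $\PU(V_c)$.
\end{thm}

For $n\le2$ all the spaces have dimension at most one and there is nothing to prove. By (P3), we may and do assume in case (II) that $1\le\ell_i\le L$ for all $i$.

\begin{rem}
When all colors are equal, the full braid group acts on $V_c$, and its projective image is then dense as well. Some restriction on composite $r$ is necessary. For instance, with spin $1/2$ the projective image is finite for $r=6$, and for $r=10$ with three strands \cite{FLW}. We do not determine the exceptions among the composite $r\le6L(L+1)$.
\end{rem}

\subsection{Hahn polynomials and the index set}\label{ss2.2}

Write
$$
 a_j=\ell_j+a_{j+1}-2\nu_j,\qquad |\ell^j|=\ell_j+\dots+\ell_n,\qquad |\nu^j|=\nu_j+\dots+\nu_{n-1}.
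$$
Then $a_j=|\ell^j|-2|\nu^j|$, and \eqref{eq:paths} says that $2|\nu^1|=|\ell^1|-c$ and that, for $1\le j<n$,
\begin{subequations}
\begin{gather}
 0\le\nu_j\le\ell_j,\qquad \nu_j+2|\nu^{j+1}|\le|\ell^{j+1}|,\label{eq:H}\\
 \ell_j+a_{j+1}-\nu_j\le k.\label{eq:level}
\end{gather}
\end{subequations}
The inequalities \eqref{eq:H} are those that define the index set of the Hahn polynomials of a given degree in \cite{IX}. The inequalities \eqref{eq:level} cut it down further. The Gaudin operator $\cM_j=\sum_{j\le s<s'\le n}\cL_{s,s'}$ of \cite{IX} has the eigenvalue
$$
 |\nu^j|\,(|\ell^j|-|\nu^j|+1)=t_{|\ell^j|}-t_{a_j}
$$
on the Hahn polynomial with index $\nu$. By (P1), the full twist of the strands $j,\dots,n$ therefore acts, up to a constant factor, by $\zeta$ raised to minus this eigenvalue.

\subsection{Admissible labels}\label{ss2.3}

For $m$ strands let $N(a)=\dim V(\ell_1,\dots,\ell_m;a)$, and let $\Sigma$ be the set of labels with $N(a)>0$. Remove any one strand, of color $x$, and denote by $N'$ and $\Sigma'$ the same objects for the remaining strands. By (P1) and (P2),
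\begin{equation}\label{eq:rec}
 N(a)=\sum_{e\in\Sigma'\cap I(x,a)}N'(e).
\end{equation}

\begin{lem}\label{le:poly}
Let $m\ge2$.
\begin{enumerate}[\rm (i)]
\item $\Sigma$ is an interval with at least two points. If $a,a+2\in\Sigma$, then $\Sigma'\cap I(x,a)\cap I(x,a+2)$ is not empty.
\item If $m\ge3$, then $N(a)\ge2$ at the interior points of $\Sigma$, and $N$ is not equal to $1$ at two adjacent points.
\item If $m\ge4$, then $N(a)\ge3$ at the interior points of $\Sigma$.
\item If all colors are at most $L$, then $\min\Sigma\le L$ and $\max\Sigma\le mL$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\le x\le k-1$ and $0\le a\le k-2$ we have
$$
 \max(a+2-x,\,x-a)\le\min(a+x,\,2k-a-2-x).
$$
By \eqref{eq:I}, this means that
\begin{equation}\label{eq:overlap}
 I(x,a)\cap I(x,a+2)\ne\emptyset .
\end{equation}

(i) We argue by induction. The set $\Sigma$ is the union of the $I(x,e)$ with $e\in\Sigma'$, so it is an interval by \eqref{eq:overlap}. Since $k\ge3$, the set $\Sigma'$ contains a point with $1\le e\le k-1$, and $I(x,e)$ then has at least two points. If $a,a+2\in\Sigma$, the three intervals $\Sigma'$, $I(x,a)$, $I(x,a+2)$ intersect pairwise, and so they have a common point.

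(ii) Let $a$ be an interior point. We claim that $\Sigma'\cap I(x,a)$ has at least two points. Suppose that it equals $\{e\}$. By (i), $e$ belongs to both $I(x,a-2)$ and $I(x,a+2)$. By \eqref{eq:I}, $e$ is then an interior point of $I(x,a)$. But $\Sigma'$ contains $e+2$ or $e-2$, a contradiction. Hence $N(a)\ge2$.

If $N$ were equal to $1$ at two adjacent points, these would be all of $\Sigma$. However, by \eqref{eq:overlap}, two adjacent points of $\Sigma'$ contribute to a common $N(a)$ in \eqref{eq:rec}, and this $N(a)$ is at least $2$.

(iii) By the claim just proved, the sum \eqref{eq:rec} contains two adjacent values of $e$. Apply (ii) to $N'$.

(iv) If $e,x\le L$, then $I(x,e)$ contains $|e-x|\le L$. The second bound is clear.
\end{proof}

The hypotheses (I) and (II) keep the eigenvalues of the twists apart in the following sense.

\begin{lem}\label{le:theta}
We have $\theta_{a+2}/\theta_a=\zeta^{a+2}$. Let $a,a'$ be labels of the same parity.
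\begin{enumerate}[\rm (i)]
\item Assume \textup{(I)}, or assume \textup{(II)} and $a,a'\le4L$. If $a\ne a'$, then $t_a-t_{a'}$ is an integer not divisible by $r$, so that $\theta_a\ne\theta_{a'}$.
\item Assume \textup{(I)} and $a,a'\le k-2$, or assume \textup{(II)} and $a,a'\le2L$. Then $a+2\not\equiv-(a'+2)\pmod r$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $t_a-t_{a'}=\frac{a-a'}2\big(\frac{a+a'}2+1\big)$, which gives the first formula.

(i) In case (I), both factors are nonzero integers of absolute value less than the prime $r$. In case (II), $0<|t_a-t_{a'}|\le2L(2L+1)<r$.

(ii) The congruence would force $a+a'+4=r$. In case (I) this is impossible by parity. In case (II) we have $a+a'+4\le4L+4<r$.
\end{proof}

\subsection{Universality}\label{ss2.4}

The argument that leads from density to universality is the one used in \cite{AA} for spin $1/2$. Let $J_\ell$ denote the colored Jones invariant at level $k$ of a link whose components all have color $\ell$, normalized so that the unknot has absolute value $[\ell+1]$.

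\begin{cor}
Fix $k$ and $\ell$ that satisfy \textup{(I)} or \textup{(II)}. Let $U$ be a circuit on $M$ qubits that consists of $t$ gates, taken from a fixed finite set and acting on neighboring qubits. In time polynomial in $M$, $t$ and $\log(1/\varepsilon)$, one can compute a pure braid on $4M$ strands whose plat closure $K$ satisfies
$$
 \left|\,\frac{|J_\ell(K)|}{[\ell+1]^{2M}}-|\langle0\cdots0|U|0\cdots0\rangle|\,\right|<\varepsilon .
$$
In particular, additive approximation of this normalized invariant is $\mathrm{BQP}$-hard.
\end{cor}

\begin{proof}
The space $V(\ell,\ell,\ell,\ell;0)$ has dimension at least two. Let $|0\rangle$ be its normalized vector given by two cups, and let $|1\rangle$ be an orthogonal unit vector. This embeds $M$ qubits into the space of $4M$ strands with charge $0$.

A gate on two neighboring qubits extends to a unitary operator on the space of eight strands with charge $0$. By Theorem~\ref{main} and the Solovay--Kitaev algorithm \cite{DN}, we can approximate it within $\varepsilon/t$, up to a phase, by a pure braid on these eight strands. All operators involved are unitary, so the errors add. Finally, for the resulting braid $g$ we have
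$$
 |J_\ell(K)|=[\ell+1]^{2M}\,|\langle0\cdots0|\rho_0(g)|0\cdots0\rangle|. \qedhere
$$
\end{proof}

\section{Twists and their Lie algebra}\label{se3}

The first subsection recalls the three-term recurrence that connects two overlapping twists. In the second subsection we reduce it modulo a prime. The third subsection restates the main theorem in terms of a Lie algebra.

\subsection{The three-term recurrence}\label{ss3.1}

Let $x,y,z,c$ be labels. By (P1), the space $V(x,y,z;c)$ has two orthonormal bases:
$$
 \{v_a: a\in I(x,y)\cap I(z,c)\}\qquad\text{and}\qquad\{w_b: b\in I(y,z)\cap I(x,c)\}.
$$
Here $a$ is the charge of the first two strands and $b$ is the charge of the last two. Define an operator $Y$ by
\begin{equation}\label{eq:Y}
 Yw_b=(q^{b+1}+q^{-b-1})\,w_b .
\end{equation}
Up to sign, it is the operator of a loop of color $1$ around the last two strands.

The transition matrix between the two bases consists of quantum $6j$-symbols, which are algebraic numbers and are given by $q$-Racah polynomials \cite{KR}. Their recurrence relation takes the following form; see \cite{MP} for the computation at roots of unity.

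\begin{prop}\label{pr:racah}
The matrix of $Y$ in the basis $\{v_a\}$ satisfies $Y_{a,a'}=0$ for $|a-a'|>2$, and
\begin{equation}\label{eq:racah}
 Y_{a,a+2}\,Y_{a+2,a}=(q-q^{-1})^4\,
 \frac{\Delta_a(x,y)\,\Delta_a(z,c)}{[a+1]\,[a+2]^2\,[a+3]},
\end{equation}
where
$$
 \Delta_a(x,y)=\Big[\frac{a+x-y}2+1\Big]\Big[\frac{a-x+y}2+1\Big]
 \Big[\frac{x+y-a}2\Big]\Big[\frac{x+y+a}2+2\Big].
$$
\end{prop}

If $a$ and $a+2$ both index basis vectors, then \eqref{eq:I} shows that every bracket $[m]$ in \eqref{eq:racah} has $1\le m\le r-1$. Hence $Y$ is \emph{irreducible tridiagonal}: it is tridiagonal, and all entries next to the diagonal are nonzero. With $[m]$ replaced by $m$, the fraction in \eqref{eq:racah} is the corresponding coefficient of the Hahn operator $\cL_{2,3}$ in the eigenbasis of $\cL_{1,2}$.

\subsection{Reduction modulo a prime}\label{ss3.2}

Consider three strands, and assume that $d=\dim V_c\ge2$. Fix indices $a_0$ and $b_0$ of the two bases, and define
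\begin{equation}\label{eq:T}
 T_1v_a=\zeta^{t_a-t_{a_0}}v_a,\qquad T_2w_b=\zeta^{t_b-t_{b_0}}w_b .
\end{equation}
By (P1), these operators are scalar multiples of $\rho_c(A_{1,2})$ and $\rho_c(A_{2,3})$.

Let $r=p$ be prime. Choose a number field $\mathbb K$ that contains $\zeta$ and the $6j$-symbols of level $k$. Let $\cO$ be its local ring at a prime above $p$, with maximal ideal $\fm$ and residue field $\mathbb F$. A bar denotes reduction modulo $\fm$. Put $\varpi=\zeta-1\in\fm$.

\begin{prop}\label{pr:modp}
After a rescaling of the vectors $v_a$, we have
$$
 T_1=1+\varpi A,\qquad T_2=1+\varpi B,
$$
where $A$ and $B$ have entries in $\cO$, the matrix $\bar A$ is diagonal with entries $t_a-t_{a_0}$, and $\bar B$ is irreducible tridiagonal. The Lie algebra generated over $\mathbb F$ by $\bar A$ and $\bar B$ contains $\fsl_d(\mathbb F)$.
\end{prop}

\begin{proof}
The statement about $A$ is clear. The number $u=-q$ is a primitive $p$-th root of unity, so $u\equiv1$ and $[m]\equiv\pm m$ modulo $\fm$. The indices $b$ all have the same parity. Put
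$$
 C=\frac{(-1)^{b_0+1}Y-2}{(u-u^{-1})^2}.
$$
The eigenvalues of $C$ are
$$
 \gamma_b=\frac{u^{b+1}+u^{-b-1}-2}{(u-u^{-1})^2}
 =u^{1-b}\,\frac{(1+u+\dots+u^b)^2}{(1+u)^2}\in\cO,\qquad \bar\gamma_b=t_b+\frac14 .
$$
They are distinct modulo $\fm$ by Lemma~\ref{le:theta}(i).

By Proposition~\ref{pr:racah}, each product $C_{a,a+2}C_{a+2,a}$ is a unit of $\cO$. Rescale the basis so that $C_{a+2,a}=1$. Then the entries of $C$ next to the diagonal are units.

The diagonal entries of $C$ also lie in $\cO$. Otherwise, let $\lambda\notin\cO$ be a diagonal entry of smallest valuation. Then $\lambda^{-1}C$ has entries in $\cO$ and reduces to a nonzero diagonal matrix. On the other hand, all its eigenvalues lie in $\fm$, so its reduction is nilpotent. This is a contradiction.

Let $f$ be the polynomial of degree less than $d$ with $f(\gamma_b)=(\zeta^{t_b-t_{b_0}}-1)/\varpi$. Since the $\bar\gamma_b$ are distinct, $f$ has coefficients in $\cO$. The values of $f$ reduce to $t_b-t_{b_0}$, so $\bar f(X)=X-\bar\gamma_{b_0}$. Thus $B=f(C)$ has entries in $\cO$, and $\bar B=\bar C-\bar\gamma_{b_0}$ is irreducible tridiagonal.

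Finally, $\ad\bar A$ has the eigenvalue $a+2$ on the matrix unit $E_{a+2,a}$, the eigenvalue $-(a+2)$ on $E_{a,a+2}$, and the eigenvalue $0$ on diagonal matrices. These eigenvalues are distinct in $\mathbb F$, by Lemma~\ref{le:theta}(ii) and because $2\le a+2\le p-2$. Applying suitable polynomials in $\ad\bar A$ to $\bar B$, we obtain every $E_{a+2,a}$ and every $E_{a,a+2}$. These matrices generate $\fsl_d(\mathbb F)$.
\end{proof}

\subsection{The Lie algebra of the closure}\label{ss3.3}

Now let $n$ be arbitrary, and let $G$ be the closure of the image of $P_n$ under $\bigoplus_c\rho_c$. Denote by $\fg$ the derived algebra of the complexified Lie algebra of $G$. Since $G$ is compact, $\fg$ is semisimple. It is closed under adjoints and normalized by $P_n$. Theorem~\ref{main} is equivalent to the equality
\begin{equation}\label{eq:goal}
 \fg=\bigoplus_c\fsl(V_c).
\end{equation}
Indeed, \eqref{eq:goal} says that $G$ contains $\prod_c\SU(V_c)$, and this product equals its own commutator subgroup.

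\begin{lem}\label{le:goursat}
\begin{enumerate}[\rm (i)]
\item Suppose that the image of $\fg$ in $\End(V_c)$ is $\fsl(V_c)$ for every $c$. Suppose also that, whenever $c\ne c'$ and $\dim V_c\ge2$, the $\fg$-module $V_c$ is isomorphic neither to $V_{c'}$ nor to $V_{c'}^*$. Then \eqref{eq:goal} holds.
\item Let $\varphi:V_c\to V_{c'}$ be an isomorphism of irreducible $\fg$-modules. Then there is a character $\chi$ of $P_n$ such that $\varphi\rho_c(g)=\chi(g)\rho_{c'}(g)\varphi$ for all $g$. The same holds with $V_{c'}^*$ and the dual representation in place of $V_{c'}$ and $\rho_{c'}$. In the first case, if $\chi(A_{i,j})=1$ for all $i<j$, then $\theta_c=\theta_{c'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Exactly one simple ideal of $\fg$ acts nontrivially on each $V_c$ of dimension at least two, and it maps isomorphically onto $\fsl(V_c)$. If the same ideal acted on $V_c$ and $V_{c'}$, these modules would be isomorphic or dual to each other.

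(ii) Since $g$ normalizes $\fg$, the map $\rho_{c'}(g)^{-1}\varphi\rho_c(g)$ is again a homomorphism of $\fg$-modules. By Schur's lemma it is a multiple of $\varphi$. The dual case is the same. If $\chi$ is trivial, apply the identity to the full twist of all strands and use (P1).
\end{proof}

We shall use two classical results. The first is the unipotent case of \cite[Theorem~1.4]{Ka}, and the second is due to Blichfeldt \cite{Bl}.

\begin{prop}\label{pr:classical}
Let $V$ be a complex vector space of finite dimension.
\begin{enumerate}[\rm (i)]
\item If a Lie subalgebra of $\fsl(V)$ acts irreducibly and contains a nilpotent element of rank one, then it equals $\fsl(V)$, or it equals $\fsp(V)$ for some symplectic form.
\item In a finite primitive subgroup of $\mathrm{GL}(V)$, an element whose eigenvalues lie on an arc of length less than $\pi/3$ is scalar.
\end{enumerate}
\end{prop}

\section{Three strands}\label{se4}

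This section proves the main theorem in the first nontrivial case. We keep the notation \eqref{eq:T}, and let $\Gamma$ be the group generated by $T_1$ and $T_2$.

\begin{thm}\label{th:three}
Equation \eqref{eq:goal} holds for $n=3$.
\end{thm}

By Lemma~\ref{le:goursat}(i), the theorem follows from the next two lemmas.

\begin{lem}\label{le:dense3}
If $d=\dim V_c\ge2$, then the image of $\Gamma$ is dense in $\PU(V_c)$.
\end{lem}

\begin{proof}
The complexified Lie algebra of the closure of this image is a subspace of $\fsl(V_c)$ invariant under $\Ad\Gamma$. So it suffices to show that $\Ad\Gamma$ is irreducible on $\fsl(V_c)$, and that $\Gamma$ is infinite modulo scalars. Note that the first property implies that $\Gamma$ is irreducible and primitive on $V_c$.

\medskip\noindent
{\em Case \textup{(I)}.} Here $d\le(p-1)/2$. By Proposition~\ref{pr:modp}, the operators
$$
 \varpi^{-1}(\Ad T_1-1)\qquad\text{and}\qquad\varpi^{-1}(\Ad T_2-1)
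$$
preserve $\fsl_d(\cO)$, and they reduce to $\ad\bar A$ and $\ad\bar B$. The associative algebra generated by the reductions contains $\ad\fsl_d(\mathbb F)$. Since $p\nmid d$, the Lie algebra $\fsl_d(\mathbb F)$ is absolutely simple, so this associative algebra is all of $\End(\fsl_d(\mathbb F))$. By Nakayama's lemma, $\Ad\Gamma$ spans $\End(\fsl_d(\mathbb K))$. Hence it is irreducible over $\CC$.

Suppose that $\Gamma$ is finite modulo scalars. Its determinants are $p$-th roots of unity, so $\Gamma$ is finite. Its elements are congruent to $1$ modulo $\fm$, so their orders are powers of $p$. Thus $\Gamma$ is a $p$-group with an irreducible representation of degree $d$, where $1<d<p$. This is impossible.

\medskip\noindent
{\em Case \textup{(II)}.} Define $A$ and $B$ by $Av_a=t_av_a$ and $Bw_b=t_bw_b$. Since $a,b\le2L$, their eigenvalues lie between $0$ and $L(L+1)<r/6$. Therefore $\ad A$ is a polynomial in $\Ad T_1$, and $\ad B$ is a polynomial in $\Ad T_2$. To prove that $\Ad\Gamma$ is irreducible, it is enough to show that the Lie algebra $\fh$ generated by the traceless parts of $A$ and $B$ is $\fsl(V_c)$.

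The operator $A$ has simple spectrum, and $Y$ is a polynomial in $B$ that is irreducible tridiagonal in the eigenbasis of $A$. So $\fh$ acts irreducibly on $V_c$.

By \eqref{eq:Y}, we have $B=f(Y)$, where
$$
 f(y)=\frac{r^2}{4\pi^2}\arccos^2\frac y2-\frac14,\qquad
 \arccos^2\frac y2=2\sum_{m\ge1}\frac{(2-y)^m}{m^2\binom{2m}m},\quad -2<y<2 .
$$
No derivative of $f$ of positive order vanishes on $(-2,2)$. Hence the polynomial of degree less than $d$ that interpolates $f$ at the $d$ eigenvalues of $Y$ has degree exactly $d-1$. As $Y$ is irreducible tridiagonal, the two off-diagonal corner entries of $B$ in the basis $\{v_a\}$ are nonzero.

The largest eigenvalue of $\ad A$ is simple, and its eigenvector is the matrix unit at one of these corners. This matrix unit therefore lies in $\fh$. By Proposition~\ref{pr:classical}(i), $\fh$ is $\fsl(V_c)$ or $\fsp(V_c)$. The gaps $t_{a+2}-t_a=a+2$ are strictly increasing, so for $d\ge3$ the spectrum of the traceless part of $A$ is not symmetric about $0$. Thus $\fh=\fsl(V_c)$.

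If $\Gamma$ were finite modulo scalars, then $\CC^*\Gamma\cap\mathrm{SL}(V_c)$ would be a finite primitive group containing a multiple of $T_1$. But $T_1$ is not scalar, and its eigenvalues lie on an arc of length at most $2\pi L(L+1)/r<\pi/3$. This contradicts Proposition~\ref{pr:classical}(ii).
\end{proof}

\begin{lem}\label{le:indep3}
Let $\dim V_c\ge2$. If the $\fg$-module $V_c$ is isomorphic to $V_{c'}$ or to $V_{c'}^*$, then $c=c'$.
\end{lem}

\begin{proof}
Both modules are irreducible by Lemma~\ref{le:dense3}. Let $\varphi$ be the isomorphism and let $\chi$ be as in Lemma~\ref{le:goursat}(ii). A two-dimensional $\fg$-module is self-dual, so in the dual case we may assume that $d\ge3$.

By Lemma~\ref{le:theta}(i), $T_1$ has simple spectrum on both spaces. So $\varphi$ maps eigenlines to eigenlines, and it induces a bijection $a\mapsto a^*$ between the two index sets. This bijection satisfies
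\begin{equation}\label{eq:star}
 \theta_{a^*}^{\,\epsilon}=\lambda\theta_a
\end{equation}
for a constant $\lambda$, where $\epsilon=1$ in the direct case and $\epsilon=-1$ in the dual case.

We claim that it preserves adjacency. In case (II), adjacent labels correspond to consecutive eigenvalues on an arc of length less than $\pi/3$, and the claim follows from \eqref{eq:star}. In case (I), Proposition~\ref{pr:modp} shows that two distinct labels $a,a'$ are adjacent if and only if
$$
 \varpi^{-2}\,(T_2)_{a,a'}(T_2)_{a',a}
$$
is a unit of $\cO$. The same criterion holds for $T_2^{-1}=1-\varpi BT_2^{-1}$. The product of the two entries does not change when the basis is rescaled or the matrix is transposed. Moreover, $\varphi$ carries $T_2$ to a multiple of $T_2$, or of its inverse transpose, and a comparison of eigenvalues shows that the factor is a $p$-th root of unity. This proves the claim.

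Suppose that the pair $\{a,a+2\}$ is mapped to $\{a',a'+2\}$. Put $\delta=1$ if the order is preserved and $\delta=-1$ otherwise. Then \eqref{eq:star} gives
$$
 a+2\equiv\epsilon\delta\,(a'+2)\pmod r .
$$
Both $a$ and $a'$ have the parity of $\ell_1+\ell_2$. By Lemma~\ref{le:theta}(ii), we get $\delta=\epsilon$ and $a=a'$. So every adjacent pair is mapped to itself. In the dual case each pair would be reversed, which is impossible when $d\ge3$. In the direct case $a^*=a$, and hence $\chi(A_{1,2})=1$.

By (P2), the same argument applies to the other two generators. Lemma~\ref{le:goursat}(ii) gives $\theta_c=\theta_{c'}$. The labels $c,c'$ have the same parity, and in case (II) they are at most $3L$. So $c=c'$ by Lemma~\ref{le:theta}(i).
\end{proof}

\section{Any number of strands}\label{se5}

We now prove \eqref{eq:goal} by induction on $n$, starting from Theorem~\ref{th:three}. Throughout this section $n\ge4$, and \eqref{eq:goal} is assumed for any $n-1$ of the given strands, in any order.

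Let $P_{n-1}\subset P_n$ be the pure braid group of the first $n-1$ strands. Put $W_a=V(\ell_1,\dots,\ell_{n-1};a)$, and let $\Sigma$ be the set of labels with $W_a\ne0$. By (P1),
\begin{equation}\label{eq:branch}
 V_c=\bigoplus_{a\in J_c}W_a,\qquad J_c=\Sigma\cap I(\ell_n,c),
\end{equation}
as representations of $P_{n-1}$. Call the sector $W_a$, or its label $a$, \emph{large} if $\dim W_a\ge2$ and \emph{small} if $\dim W_a=1$. By Lemma~\ref{le:poly}(ii), only the two endpoints of $\Sigma$ can be small, and $J_c$ contains a large label whenever $\dim V_c\ge2$.

By the induction hypothesis, $\fg$ contains
$$
 \fg'=\bigoplus_{a\in\Sigma}\fsl(W_a).
$$
Here $\fsl(W_a)$ acts in the same way on the copy of $W_a$ in each $V_c$, and by zero on all other summands. We need the following three lemmas.

\begin{lem}\label{le:irr}
Every nonzero $V_c$ is an irreducible $\fg$-module.
\end{lem}

\begin{lem}\label{le:dual}
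If $\dim V_c\ge3$, then the $\fg$-module $V_c$ is not isomorphic to $V_{c'}^*$ for any $c'$, including $c'=c$.
\end{lem}

\begin{lem}\label{le:direct}
If $\dim V_c\ge2$ and $V_c\cong V_{c'}$ as $\fg$-modules, then $c=c'$.
\end{lem}

Granting the lemmas, we can finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\dim V_c\ge2$. The image of $\fg$ in $\End(V_c)$ is irreducible by Lemma~\ref{le:irr}. It contains $\fsl(W_a)$ for a large $a$, and hence a nilpotent element of rank one. By Proposition~\ref{pr:classical}(i), the image is $\fsl(V_c)$ or $\fsp(V_c)$. These algebras coincide in dimension two, and Lemma~\ref{le:dual} excludes $\fsp(V_c)$ in higher dimension.

A two-dimensional $\fg$-module is self-dual. So Lemmas~\ref{le:dual} and~\ref{le:direct} give the second hypothesis of Lemma~\ref{le:goursat}(i), and \eqref{eq:goal} follows.
\end{proof}

It remains to prove the three lemmas.

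\begin{proof}[Proof of Lemma~\ref{le:irr}]
We may assume that $\dim V_c\ge2$. Let $\widetilde P_{n-1}$ be the pure braid group of the last $n-1$ strands, and let $V_c=\bigoplus_b\widetilde W_b$ be the corresponding decomposition. Everything said about \eqref{eq:branch} also holds for this decomposition. Let $\Lambda$ be the group generated by $P_{n-1}$ and $\widetilde P_{n-1}$.

\medskip\noindent
{\em Step 1. The group $\Lambda$ acts irreducibly on $V_c$.}
The summands in \eqref{eq:branch} are irreducible and pairwise nonisomorphic under $P_{n-1}$. This follows from the action of $\fg'$, unless we compare two small sectors. In that case their labels are $\min\Sigma$ and $\max\Sigma$. In case (II), $\min\Sigma\le L$ by Lemma~\ref{le:poly}(iv), and two points of $J_c$ differ by at most $2L$, so both labels are at most $3L$. In either case, Lemma~\ref{le:theta}(i) shows that the full twist of $P_{n-1}$ has different values on the two sectors.

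It follows that a $\Lambda$-invariant subspace is a sum of some of the $W_a$, and also a sum of some of the $\widetilde W_b$. In particular, it is invariant under the operator $\widetilde Y$ that acts on $\widetilde W_b$ by $q^{b+1}+q^{-b-1}$.

Apply (P1) to the middle strands:
$$
 V_c=\bigoplus_e V(\ell_2,\dots,\ell_{n-1};e)\otimes V(\ell_1,e,\ell_n;c).
$$
On the summand $e$, the operator $\widetilde Y$ acts as $1\otimes Y$, with $Y$ as in \eqref{eq:Y}. The part of $W_a$ in this summand is the first factor tensored with $v_a$.

Let $a,a+2\in J_c$. By Lemma~\ref{le:poly}(i), applied to the first $n-1$ strands with $x=\ell_1$, there is a nonzero summand $e$ in which both $v_a$ and $v_{a+2}$ occur. By Proposition~\ref{pr:racah}, the blocks of $\widetilde Y$ between $W_a$ and $W_{a+2}$ are nonzero in both directions. Since $J_c$ is an interval, a nonzero invariant subspace contains every $W_a$.

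\medskip\noindent
{\em Step 2. The algebra $\fg$ acts irreducibly on $V_c$.}
Let $U_1,\dots,U_s$ be the isotypic components of $V_c$ under $\fg$. They are mutually orthogonal. The group $\Lambda$ permutes them, and by Step 1 it does so transitively.

A large sector $W_a$ occurs exactly once in $V_c$ as a nontrivial module for $\fsl(W_a)\subset\fg$. So it lies in a single $U_i$, and this $U_i$ is irreducible under $\fg$. By transitivity, all the $U_i$ are irreducible and have the same dimension, which is at least two.

The group $P_{n-1}$ preserves each $U_i$ that contains a large sector. Any other $U_i$ is orthogonal to all large sectors, so it lies in the sum of the small sectors. This sum has dimension at most two. Hence there is at most one such $U_i$, and it is preserved too. The same argument applies to $\widetilde P_{n-1}$. Thus $\Lambda$ preserves every $U_i$, and $s=1$.
\end{proof}

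\begin{proof}[Proof of Lemma~\ref{le:dual}]
Suppose that $\varphi:V_c\to V_{c'}^*$ is an isomorphism, and restrict it to $\fg'$. We see that $J_c$ and $J_{c'}$ have the same large labels, and that $\varphi(W_a)=W_a^*$ for each of them. So each of these $W_a$ is a self-dual $\fsl(W_a)$-module, and therefore has dimension two. Also, $\varphi$ maps the sum of the small sectors of $V_c$ onto the dual of the sum of the small sectors of $V_{c'}$.

Apply Lemma~\ref{le:goursat}(ii) to the full twist of $P_{n-1}$. We obtain a constant $\kappa$ with the following two properties:
\begin{enumerate}[\rm (a)]
\item $\theta_a^2=\kappa$ for each large $a\in J_c$;
\item for each small $a'\in J_c$ there is a small $a''\in J_{c'}$ with $\theta_{a'}\theta_{a''}=\kappa$.
\end{enumerate}

We claim that $J_c$ contains adjacent labels $a_0$ and $a_0+2$ with
\begin{equation}\label{eq:pm}
 \theta_{a_0}^2=\theta_{a_0+2}^2 .
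\end{equation}
The large labels in $J_c$ form an interval. If there are at least two of them, the claim follows from (a).

Suppose that there is only one large label $a$. Since $\dim V_c\ge3$, the set $J_c$ contains a small label $a'$. Take $a''$ as in (b). Both $a'$ and $a''$ are adjacent to $a$. They cannot be different, because
$$
 \frac{\theta_{a+2}\,\theta_{a-2}}{\theta_a^2}=\zeta^2\ne1 .
$$
So $\theta_{a'}^2=\theta_a^2$, and the claim holds again.

Equation \eqref{eq:pm} says that $\zeta^{2(a_0+2)}=1$, and hence that $a_0+2=r/2$. In case (I) this is impossible, since $r$ is odd. In case (II) it gives
$$
 a_0>3L(L+1)-2>3L .
$$
By Lemma~\ref{le:poly}(iv), we then have $n-1\ge4$ and $\min\Sigma<a_0$. Since $a_0+2\in\Sigma$, the label $a_0$ is an interior point of $\Sigma$. Lemma~\ref{le:poly}(iii) gives $\dim W_{a_0}\ge3$, whereas all sectors of $V_c$ have dimension at most two.
\end{proof}

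\begin{proof}[Proof of Lemma~\ref{le:direct}]
Let $\varphi:V_c\to V_{c'}$ be an isomorphism, and let $\chi$ be as in Lemma~\ref{le:goursat}(ii). Restriction to $\fg'$ shows that $J_c$ and $J_{c'}$ have the same large labels, and there is at least one such label $a$.

The map $\varphi$ sends $W_a\subset V_c$ to $W_a\subset V_{c'}$ and commutes with $\fsl(W_a)$, so it is a scalar on $W_a$. The group $P_{n-1}$ acts in the same way on the two copies of $W_a$. Hence $\chi$ is trivial on $P_{n-1}$.

By (P2), the same holds whichever strand is left out. Since $\chi$ is constant on conjugacy classes, it follows that $\chi(A_{i,j})=1$ for all $i<j$. Therefore $\theta_c=\theta_{c'}$. In case (I), Lemma~\ref{le:theta}(i) gives $c=c'$.

In case (II), suppose that $c<c'$. The sets $J_c$ and $J_{c'}$ intersect, so $c'-c\le2L$. If $c\le2L$, then $c'\le4L$, and we contradict Lemma~\ref{le:theta}(i).

If $c>2L$, consider the label $a=c-\ell_n$. It belongs to $I(\ell_n,c)$, and $a>L\ge\min\Sigma$. Every point of the nonempty set $J_{c'}$ is at least $c'-\ell_n>a$. So $a$ is an interior point of $\Sigma$, and it is large by Lemma~\ref{le:poly}(ii). It lies in $J_c$ but not in $J_{c'}$. This contradiction completes the proof.
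\end{proof}

\end{document}
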